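# Exact threshold for heat current magnification in classical spin networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when heat current magnification occurs in a two-branch Ising ring with two thermostatted spins and energy-conserving Q2R dynamics in the bulk. The effect was known in this model from simulations of small rings. We first prove, for all sizes, that equal couplings give Ohm's law and that for unequal couplings $J_1>J_2$ only the weaker branch can carry heat from cold to hot. We then obtain the low-temperature currents exactly and show that magnification occurs whenever the weaker branch has at least two bulk spins. For long branches we derive the limiting currents and the sharp threshold. If the stronger branch has $m$ bonds and the bath temperatures are $T_L>T_R$, the current is magnified when

$$m\,e^{-2(J_1-J_2)/T_R}<\frac{e^{4J_2/T_L}-1}{e^{2J_1/T_L}+1},$$

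and it is not magnified under the opposite inequality. Finally, these results show that the temperature difference need not be comparable to the couplings. It can be arbitrarily small or arbitrarily large.

## I. Introduction

The control of heat flow in small systems requires knowing how a current divides among several paths. In a network of ordinary thermal resistors, every path carries heat from hot to cold. In a small network, one branch can instead carry more than the total current, with the excess returning through another branch. This is called current magnification or current circulation. It has been found for electric currents in mesoscopic rings [1], and for heat currents in oscillator networks [2,3], quantum spin rings [4] and quadratic fermionic networks [5].

Upadhyay, Gandhi, Juneja and Marathe [6] found the effect in a classical Ising ring with Q2R or Creutz cellular automaton (CCA) dynamics [7,8]. They solved a three-spin ring with equal couplings, which obeys Ohm's law. Their simulations showed magnification for unequal couplings, and they attributed it to a cycle of spin flips transferring the energy $2(J_1-J_2)$. They observed it only for temperature differences comparable to the couplings, and argued that it is absent when the two thermostatted spins are neighbors. To our knowledge, no criterion for its onset in this model has been derived, and its fate in long rings has been unknown.

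Here we derive such criteria, without a mean-field approximation. The main result is the limiting currents for long branches, Eq. (19), and the resulting threshold, Eq. (21). We also solve the low-temperature limit at finite size, Eq. (12). It follows that neither of the two restrictions suggested in Ref. [6] is necessary. We do not treat the quantum model of that paper.

Section II defines the model and contains the results for finite rings. Section III treats long branches and explains the mechanism. We conclude in Sec. IV.

## II. Model and analysis of finite rings

The ring has two nodal spins, in contact with left and right baths at temperatures $T_L$ and $T_R$. We take $0\le T_R<T_L<\infty$ and $k_B=1$. The upper branch has $N_U$ bulk spins and $m=N_U+1$ bonds of strength $J_1$. The lower branch has $N_D$ bulk spins and $n=N_D+1$ bonds of strength $J_2$. We choose $J_1\ge J_2>0$.

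We number the bonds of both branches **from the cold (right) node**. Let $x_i=1$ if the $i$th upper bond joins opposite spins, and $x_i=0$ otherwise. Define $y_j$ likewise for the lower branch. We call a bond with value 1 a wall. The total number of walls is even, and

$$H_S=2J_1\sum_{i=1}^m x_i+2J_2\sum_{j=1}^n y_j+\text{const}.\tag{1}$$

### A. Time evolution dynamics

Each spin attempts to flip at unit rate. This differs from the time unit of Ref. [6] only by an overall factor.

Under Q2R dynamics a bulk spin flips when exactly one of its two bonds is a wall. The flip exchanges these bonds, so the walls in each branch perform a symmetric exclusion process, as in the open chain [9].

A nodal spin follows the Metropolis rule and changes both adjacent bonds. These are $(x,y)=(x_m,y_n)$ on the left and $(x_1,y_1)$ on the right. At temperature $T$ the rates are

$$00\xrightarrow{\,p\,}11,\quad 01\xrightarrow{\,q\,}10,\quad 11\xrightarrow{\,1\,}00,\quad 10\xrightarrow{\,1\,}01,$$
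$$p=e^{-2(J_1+J_2)/T},\qquad q=e^{-2(J_1-J_2)/T}.\tag{2}$$

Subscripts $L,R$ indicate the node, and $q=1$ when $J_1=J_2$.

The exchanges and the left node alone connect all even configurations $\eta$. There is therefore a unique, strictly positive steady state $\mu$. We write $\langle\cdot\rangle$ for its averages and $\mathcal L$ for the generator, so that $\langle\mathcal Lf\rangle=0$ for every $f$.

### B. Heat current definitions

The net rates at which a node injects walls into the upper and lower branches are

$$u=(1-x)[p(1-y)+qy]-x,\qquad v=(1-x)[p(1-y)-qy]+x(1-2y).\tag{3}$$

The steady wall currents, both counted from hot to cold, satisfy

$$j_1=\langle u_L\rangle=-\langle u_R\rangle=\langle x_{i+1}-x_i\rangle,\qquad j_2=\langle v_L\rangle=-\langle v_R\rangle=\langle y_{j+1}-y_j\rangle.\tag{4}$$

The heat currents are $I_U=2J_1j_1$, $I_D=2J_2j_2$ and $I=I_U+I_D$. Our $I_D$ has the opposite sign to that of Ref. [6]. Magnification means that $M=\max(|I_U|,|I_D|)/|I|$ exceeds one, that is, $j_1j_2<0$.

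Let $\Phi_{\eta\eta'}$ be the steady probability flux from $\eta$ to $\eta'$. For $T_R>0$, the standard entropy production formula [10] reads

$$\Big(\frac1{T_R}-\frac1{T_L}\Big)I=\sum_{\{\eta,\eta'\}}(\Phi_{\eta\eta'}-\Phi_{\eta'\eta})\ln\frac{\Phi_{\eta\eta'}}{\Phi_{\eta'\eta}}\ge0,\tag{5}$$

where transitions made by different spins are counted separately.

### C. Symmetric branch interaction strengths

Both $u$ and $v$ contain the product $xy$, so the equations for the mean occupations do not close. One combination eliminates this product. Checking the four values of $(x,y)$ gives

$$x=\varphi(y)-a\,u+\tfrac12\kappa\,v,\tag{6}$$

where

$$\varphi(y)=\frac{p(1-q)(1-y)+q(1-p)y}{1-pq},\qquad a=\frac{2-p-q}{2(1-pq)},\qquad \kappa=\frac{q-p}{1-pq}.\tag{7}$$

Here $a>0$, and $\kappa\ge0$ is the slope of $\varphi$. We average Eq. (6) at the two nodes, subtract, and use Eq. (4):

$$(m-1+a_L+a_R)\,j_1-\Big[(n-1)\kappa_L+\frac{\kappa_L+\kappa_R}{2}\Big]j_2=\varphi_L(\langle y_1\rangle)-\varphi_R(\langle y_1\rangle).\tag{8}$$

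For $J_1=J_2$ we have $a=\tfrac12$, $\kappa=1$ and $\varphi(y)=y$. Hence

$$m\,I_U=n\,I_D.\tag{9}$$

Ohm's law thus holds for all sizes and temperatures, and equal couplings never give magnification.

### D. Asymmetric branch interaction strengths

From now on $J_1>J_2$. The values $\varphi(0)$ and $\varphi(1)$ are, respectively,

$$\frac{e^{2(J_1\mp J_2)/T}-1}{e^{4J_1/T}-1}.$$

Both increase strictly with $T$, so the right side of Eq. (8) is positive.

For $T_R>0$, Eq. (8) gives $j_1>0$ if $j_2\ge0$, and Eq. (5) gives $j_1>0$ if $j_2<0$. Equality in Eq. (5) would force all currents to vanish, so $I>0$. For $T_R=0$, Eq. (3) gives $j_1=\langle x_1\rangle\ge|j_2|$. Equation (8) then excludes $j_1=0$, and $I\ge2(J_1-J_2)j_1$. In all cases,

$$I_U>0,\qquad I>0.\tag{10}$$

The direction of any circulation is therefore fixed, and magnification is equivalent to $j_2<0$. We have also shown that

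$$M\le\frac{J_1}{J_1-J_2}\qquad(T_R=0).\tag{11}$$

### E. Exact currents at low temperature

Fix $m\ge1$ and $n\ge2$. Let $T_L\to0$ with $1/T_R-1/T_L\to\Delta\beta\in(0,\infty]$, and put

$$\chi=\frac{\sinh(2J_2\Delta\beta)}{\sinh(2J_1\Delta\beta)}\in[0,J_2/J_1).$$

Let $\Delta$ be the lattice Laplacian on the $m\times n$ rectangle, with zero boundary values at $i=0,m+1$ and reflecting boundaries in $j$. Write

$$\mathcal G=(-\Delta)^{-1},\quad \mathcal G_0=\mathcal G(1,1;1,1),\quad \mathcal G_1=\mathcal G(1,1;m,n),\quad \Gamma=m-(m+1)(\mathcal G_0-\mathcal G_1).$$

We will show that $0<\Gamma\le m$ and

$$\frac{j_2}{j_1}\longrightarrow\frac{2\Gamma\chi-(n-2)(1-\chi)}{2\chi+n(1-\chi)}.\tag{12}$$

We first identify the configurations that matter. Let $N_1,N_2$ count the walls in the two branches, put $N=N_1+N_2$, and let $\Pi(N_1,N_2)$ be the probability of a class. Exit rates are at most $m+n$ and exchanges have unit rate. Hence the probabilities of configurations in one class agree up to a constant factor. With $C$ depending only on $m,n$, we have

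$$\begin{aligned}
q_L\,\Pi(0,k)&\le C\,\Pi(1,k-1),\\
\Pi(1,2l+1)&\le Cp_L\,\mu(N=2l),\\
\mu(N_1=l+1)&\le Cq_L\,\mu(N_1=l).
\end{aligned}\tag{13}$$

The first line bounds the inflow to class $(1,k-1)$ by its outflow. The second balances the flux between $N=2l$ and $N=2l+2$. The third balances the flux between $N_1=l$ and $N_1=l+1$.

These inequalities give

$$\mu(N_1=1)=O(p_L),\quad \mu(N_1\ge2)=O(p_Lq_L),\quad \mu(N_1=0,N_2\ge2)=O(p_L/q_L).$$

Since $p_L/q_L\to0$, the empty configuration has probability tending to one. Applying Eq. (13) again gives $\Pi(1,k)=o(p_L)$ for $k\ge3$ and $\Pi(0,k)=o(p_L/q_L)$ for $k\ge4$.

Pass to a subsequence on which all rescaled probabilities converge. Let $W(i,j)$ be the limit of $\mu/p_L$ for the configuration whose only walls are $x_i=y_j=1$. For class $(0,2)$, only exchange terms survive in the master equation multiplied by $q_L/p_L$. Thus $q_L\mu/p_L$ has the same limit $\theta$ for every configuration of that class.

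Put $\hat p=\lim p_R/p_L$ and $\hat q=\lim q_R/q_L$. The master equations for class $(1,1)$ and for the empty configuration become

$$\begin{aligned}
-\Delta W&=\delta_{i,m}\big[\theta+(1-\theta)\delta_{j,n}\big]+\delta_{i,1}\big[\hat q\theta+(\hat p-\hat q\theta)\delta_{j,1}\big],\\
W(1,1)+W(m,n)&=1+\hat p.
\end{aligned}\tag{14}$$

Summing over $j$ reduces the Laplacian to one dimension, so

$$\sum_j\mathcal G(1,1;i,j)=\frac{m+1-i}{m+1}.$$

All entries of $\mathcal G$ are positive, and $\mathcal G_1\le\mathcal G_0$ by the maximum principle. Hence $\mathcal G_0+\mathcal G_1<1$ and $0<\Gamma\le m$. Solving the first line of Eq. (14) gives

$$\begin{aligned}
W(1,1)&=\theta\,\frac{1+m\hat q}{m+1}+(1-\theta)\mathcal G_1+(\hat p-\hat q\theta)\mathcal G_0,\\
W(m,n)&=\theta\,\frac{m+\hat q}{m+1}+(1-\theta)\mathcal G_0+(\hat p-\hat q\theta)\mathcal G_1.
\end{aligned}\tag{15}$$

The second line of Eq. (14) now reads $[1+\hat p-\theta(1+\hat q)](1-\mathcal G_0-\mathcal G_1)=0$. Thus $\theta=(1+\hat p)/(1+\hat q)$, independently of the subsequence.

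At the right node, Eq. (3) gives

$$\frac{j_1}{p_L}\to\sum_jW(1,j)-\hat p-(n-1)\hat q\theta,\qquad \frac{j_1+j_2}{2p_L}\to W(1,1)-\hat p.$$

Using $\hat p-\hat q\theta=\theta-1$, we obtain

$$\begin{aligned}
(m+1)j_1/p_L&\to2(1-\theta)+n\theta(1-\hat q),\\
(m+1)j_2/p_L&\to2\Gamma(1-\theta)-(n-2)\theta(1-\hat q).
\end{aligned}\tag{16}$$

Since $(1-\theta)/[\theta(1-\hat q)]=\chi/(1-\chi)$, this proves Eq. (12).

We draw two consequences. First, for any fixed ratio $T_R/T_L<1$ we have $\chi=0$, and

$$M\longrightarrow\frac{nJ_1}{nJ_1-(n-2)J_2}.\tag{17}$$

**Every ring with $N_D\ge2$ therefore magnifies the current at low temperature.** This includes $N_U=0$, where the nodal spins are neighbors. Letting $n$ grow shows that the bound (11) is optimal.

Second, $\chi<J_2/J_1$ and $\Gamma\le m$ imply that the limit (12) is negative for every $\Delta\beta>0$ whenever

$$(n-2)(J_1-J_2)\ge2mJ_2.\tag{18}$$

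For finite $\Delta\beta$, the difference $T_L-T_R$ is $O(T_L^2)$. It is then negligible compared with both the couplings and the temperatures themselves.

### F. CCA model

The CCA dynamics also lets a bulk spin create or destroy two walls, with the energy taken from or given to a bounded reserve at that spin. In any steady state the mean energy of each reserve is constant. The net rate of pair creation therefore vanishes at each bulk spin, and Eq. (4) is unchanged.

The extra moves conserve energy and have equal forward and backward rates, so Eq. (5) also holds. Consequently Eqs. (8)–(11) are valid for every steady state of the CCA model. The other results of this paper concern Q2R dynamics.

## III. Analysis of long branches

### A. Results

Fix $J_1>J_2>0$ and $T_L$. Write $\rho_i(T)=(1+e^{2J_i/T})^{-1}$ and $\rho_i=\rho_i(T_L)$. Let $m,n\to\infty$ with $m/n\to r\in(0,\infty)$, and allow $T_R$ to depend on $m$.

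If $mq_R\to\lambda\in[0,\infty)$, we will prove that

$$\boxed{\;mj_1\to\rho_1,\qquad nj_2\to\rho_2-b,\qquad \lambda b^2+(r+2\rho_1)b=\rho_1+r\rho_2,\;}\tag{19}$$

where $b$ is the positive root. If instead $mq_R\to\infty$ and $T_R\to T_0\in[0,T_L)$, then

$$mj_1\to\rho_1-\rho_1(T_0)>0,\qquad nj_2\to\rho_2-\rho_2(T_0)>0.\tag{20}$$

The root satisfies $b>\rho_2$ exactly when $\lambda\rho_2^2<\rho_1(1-2\rho_2)$. The threshold is therefore

$$\boxed{\;\lambda_c=\frac{e^{4J_2/T_L}-1}{e^{2J_1/T_L}+1},\qquad T_R^{*}=\frac{2(J_1-J_2)}{\ln(m/\lambda_c)}.\;}\tag{21}$$

Precisely, fix $\delta\in(0,1)$. All sufficiently long rings in the sequence magnify the current when $mq_R\le(1-\delta)\lambda_c$. They do not when $mq_R\ge(1+\delta)\lambda_c$ and $T_R\le(1-\delta)T_L$. This follows from Eqs. (19) and (20) by passing to subsequences.

The threshold does not depend on $r$. It is positive for every finite $T_L$, so magnification occurs at arbitrarily large temperature differences. Below threshold,

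$$M\to\frac{J_1\rho_1}{J_1\rho_1-J_2\,r\,(b-\rho_2)}>1.\tag{22}$$

### B. Information about the method

The derivation uses the entropy method [11,12], the two-point equations of the exclusion process [13], and its representation by randomly exchanged labels [14]. Nonlinear boundary conditions like the one behind Eq. (19) are known for exclusion processes with prescribed slow reservoirs [15,16]. Here the nodes have rates of order one. The slow reservoir of the lower branch is produced by the upper branch, and its law has to be derived.

Until Sec. III G we assume $T_R\to0$. We abbreviate

$$p=p_R,\quad q=q_R,\quad v=v_R,\quad \epsilon=q+\frac1m,\quad c=(1-x_1)[p(1-y_1)+qy_1].$$

Then $\epsilon\to0$ and $p=o(\epsilon)$. Constants $C$ do not depend on the size. Equation (4) gives

$$\langle x_i\rangle=\langle c\rangle+ij_1\le e_i:=q+\frac{i}{m-1}.\tag{23}$$

We use two standard estimates for a walk that jumps to each neighbor at unit rate [17]. On a reflecting segment of length of order $m$, its transition probabilities are at most $C(1+s)^{-1/2}$ for times $s=O(m^2)$. Its probability of moving a distance $m^{4/5}$ within time $m^{3/2}$ is smaller than any power of $1/m$. We call such errors negligible.

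Let $K_s(i)$ be the kernel of a walk on the upper branch that starts at 1, reflects at $m$, and is killed at unit rate at 1. Let $\omega(s)$ be the return probability to 1 of a walk reflected on the half-line.

In terms of the free kernel $P_s$ on $\mathbb Z$, the method of images gives $\omega=P_s(0)+P_s(1)$. On the half-line it also gives $K_s(1)=P_s(0)-P_s(2)$. The lattice heat equation shows that the latter equals $-\omega'$. Hence, for $s\le m^{3/2}$ and up to negligible errors,

$$K_s(1)=-\omega'(s),\qquad \sum_iK_s(i)=\omega(s)\le\frac C{\sqrt s},\qquad \sum_i iK_s(i)=1.\tag{24}$$

The last identity follows from $\frac{d}{ds}\sum_i iK_s(i)=-K_s(m)$. Splitting the time interval in half also gives $\max_iK_s(i)\le C/s$.

### C. Local equilibrium at the hot node

Let $\pi$ be the Gibbs measure at $T_L$ on even configurations, and put $h=\mu/\pi$. For each spin $e$ other than the right node, let $\eta^e$ be the result of its exchange or nodal flip. Define

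$$D_e=\sum_\eta\pi(\eta)\big(\sqrt{h(\eta^e)}-\sqrt{h(\eta)}\big)^2.$$

These moves obey detailed balance for $\pi$. Their contribution to $\langle\mathcal L\ln h\rangle=0$ is therefore at most $-C^{-1}\sum_eD_e$, because $(A-B)\ln(A/B)\ge4(\sqrt A-\sqrt B)^2$.

The right node flips at the mean rate $\Phi=\langle x_1+c\rangle\le C\epsilon$. A flip changes $\pi$ by a bounded factor, so by Jensen's inequality its contribution is at most $\Phi\ln(C/\Phi)$. Thus, even at $T_R=0$,

$$\sum_eD_e\le\sigma:=C\epsilon\ln(1/\epsilon)\to0.\tag{25}$$

One exchange changes $\mu$ by at most $2\sqrt\sigma$ in the $\ell^1$ norm. A bounded number of exchanges therefore changes bounded averages by $o(1)$, uniformly in position. We call this *local exchangeability*.

Next take a window consisting of the $d$ bonds of each branch nearest the left node, and fix the bonds outside it. The moves inside connect all window configurations of the allowed parity, and their Gibbs weights are comparable. Let $\sqrt{\bar h}$ be the conditional $\pi$-average of $\sqrt h$ over the window. The Poincaré inequality on this finite graph gives $\sum\pi(\sqrt h-\sqrt{\bar h})^2\le C_d\sigma$. Since

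$$|h-\bar h|\le\delta h+(1+\delta^{-1})\big(\sqrt h-\sqrt{\bar h}\big)^2,$$

replacing $\mu$ by $\bar h\pi$ changes the average of any function bounded in modulus by $F\in[0,1]$ by at most $\delta\langle F\rangle+C_{d,\delta}\sigma$.

Under $\bar h\pi$, the window bonds are independent with densities $\rho_1,\rho_2$, conditioned only on their parity. The parity of $d-2$ independent upper bonds has bias $(1-2\rho_1)^{d-2}$. So, even with one other bond fixed, the conditional mean of $x_m$ differs from $\rho_1$ by an amount exponentially small in $d$.

Choosing $d$ large and renaming $\delta$, we obtain, for every $\delta>0$,

$$|\langle(x_m-\rho_1)F\rangle|\le\delta\langle F\rangle+C_\delta\sigma.\tag{26}$$

Here $F$ is 1 or any single bond variable other than $x_m$. The same statement holds for $y_n-\rho_2$. In particular,

$$mj_1\to\rho_1,\qquad nj_2=\rho_2-\langle y_1\rangle+o(1),\qquad \max_{k<n}|\mathrm{Cov}(y_n,y_k)|\to0.\tag{27}$$

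### D. Correlations in the upper branch

Put $\psi(i,k)=\langle x_ix_k\rangle$ for $i<k$. Let $\mathcal B$ be the generator of two excluding walkers, killed at unit rate when $i=1$. For $k<m$, stationarity gives

$$\mathcal B\psi=-\delta_{i,1}\langle cx_k\rangle\ge-\delta_{i,1}\,q\,e_k.$$

For a function $U=Aik+B(i+k)+D$, direct calculation gives

$$\mathcal BU=-A\,\delta_{k,i+1}-\delta_{i,1}U(0,k).$$

By the maximum principle, $\psi\le U$ provided that $A\ge0$, $U(0,k)\ge qe_k$ and $U(i,m)\ge\psi(i,m)$.

The choice $U=e_ie_k$ satisfies these conditions, because $e_0=q$ and $e_m\ge1$. Hence

$$\psi(i,k)\le e_ie_k.\tag{28}$$

For finite $\lambda$ we can do better. We then have $qe_k\le Ck/m^2$, and Eqs. (23)–(27) give

$$\psi(i,m)\le(\rho_1^2+\delta)\frac im+C_\delta\frac{\ln m}m.$$

The same comparison yields

$$\psi(i,k)\le(\rho_1^2+\delta)\frac{ik}{m^2}+C_\delta\frac{(i+k)\ln m}{m^2}.\tag{29}$$

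Define $X_s=\sum_iK_s(i)x_i$. For $t\to\infty$ with $t\le m^{3/2}$, Eqs. (23) and (24) give $\langle X_t\rangle=j_1+o(\epsilon)$. For finite $\lambda$ and $t=m^{3/2}$, Eq. (29) gives

$$\langle X_t^2\rangle\le\frac Ct\langle X_t\rangle+\frac{\rho_1^2+\delta}{m^2}+\frac{C_\delta\ln m}{m^2\sqrt t}.$$

Since $\delta$ is arbitrary,

$$mX_t\to\rho_1\quad\text{in mean square}\qquad(\lambda<\infty,\ t=m^{3/2}).\tag{30}$$

### E. Wall flux at the cold node

Let $F=1$, or let $F=y_k$ with $m^{4/5}\le k\le n-m^{4/5}$. We call these values of $k$ *interior*. All estimates below are uniform in them.

Put $g=(1-2y_1)F$. By Eqs. (3) and (23),

$$\langle vF\rangle=\langle x_1g\rangle-q\langle y_1F\rangle+o(\epsilon).\tag{31}$$

To evaluate $\langle x_1g\rangle$, introduce a simpler generator $\mathcal A$. It contains all exchanges, and it resets $x_1$ to zero at unit rate without changing $y_1$. The branches evolve independently under $\mathcal A$, so $e^{s\mathcal A}(x_1g)=X_sg_s$. For $F=y_k$,

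$$g_s=\mathbb E\big[(1-2y_{Z_s})\,y_{Z'_s}\big].$$

Here $Z_s,Z'_s$ are the positions of two labels started at $1,k$ and moved by the exchanges. Each is a reflecting walk. For $F=1$ the second factor is absent.

Stationarity under $\mathcal L$ gives the exact identity

$$\langle x_1g\rangle=\langle X_tg_t\rangle+\int_0^t\big\langle(\mathcal L-\mathcal A)(X_sg_s)\big\rangle\,ds.\tag{32}$$

For $t\le m^{3/2}$ the left node contributes negligibly, since a walk would have to reach it. Let $\tilde g_s$ denote $g_s$ with $y_1$ flipped. The right node contributes exactly

$$c\,K_s(1)\,\tilde g_s+\big[cX_s+x_1(X_s-K_s(1))\big](\tilde g_s-g_s).\tag{33}$$

The square bracket is nonnegative, and its mean is $O(\epsilon^2)$ by Eqs. (23), (24) and (28). Also $|\tilde g_s-g_s|\le C(1+s)^{-1/2}$, since a label must be at site 1. The second term of Eq. (33) therefore integrates to $O(\epsilon^2\sqrt t)$.

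In the first term we may replace $c$ by $qy_1$, with total error $o(\epsilon)$. When $y_1=1$, the flipped configuration is empty at site 1. For fixed $s$, the labels move only a bounded distance, except with arbitrarily small probability. Local exchangeability then gives

$$\langle y_1\tilde g_s\rangle=\langle y_1F\rangle-2[1-\omega(s)]\langle y_1y_2F\rangle+o(1).$$

By Eq. (24), the weight $K_s(1)$ has a uniformly small tail in $s$, and its limit satisfies

$$\int_0^\infty(-\omega')\,ds=1,\qquad \int_0^\infty(-\omega')(1-\omega)\,ds=\frac12.\tag{34}$$

The first term therefore integrates to $q\langle y_1F\rangle-q\langle y_1y_2F\rangle+o(\epsilon)$. Combining this with Eq. (31), we find

$$\langle vF\rangle=\langle X_tg_t\rangle-q\langle y_1y_2F\rangle+o(\epsilon),\tag{35}$$

whenever $t\to\infty$, $t\le m^{3/2}$ and $\epsilon\sqrt t\to0$.

For finite $\lambda$, choose $t=m^{3/2}$. Equation (30) lets us replace $X_t$ by $\rho_1/m$. Now apply Eq. (32) to $g$ in place of $x_1g$. The right node contributes $(x_1+c)(\tilde g_s-g_s)$, so $\langle g_t\rangle=\langle g\rangle+O(\epsilon\sqrt t)$. We arrive at the boundary law

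$$m\langle vF\rangle=\big\langle\big[\rho_1(1-2y_1)-\lambda y_1y_2\big]F\big\rangle+o(1).\tag{36}$$

### F. Fluctuations in the lower branch

For finite $\lambda$, it remains to show that $\langle y_1y_2\rangle$ factorizes. Define

$$V=\limsup_{m\to\infty}\ \max_{k\le n-2}\mathrm{Cov}(y_k,y_{k+1}).$$

Let $\bar y$ be the average over a block of $\ell$ consecutive bonds in $\{1,\dots,n-1\}$. By local exchangeability, for any adjacent pair in the block,

$$\mathrm{Var}\,\bar y=\mathrm{Cov}(y_k,y_{k+1})+O(1/\ell)+o(1).\tag{37}$$

Thus these covariances are asymptotically nonnegative, and it suffices to prove $V=0$.

Put $\gamma=2\rho_1+\lambda$ and $w=v+\gamma y_1/m$. For interior $k$, Eq. (36) gives

$$m\,\mathrm{Cov}(w,y_k)=\lambda\,\mathrm{Cov}(y_1-y_1y_2,\,y_k)+o(1).$$

Up to $O(1/\ell)+o(1)$, the last covariance equals $\mathrm{Cov}(\bar y-\bar y^2,\bar y')$, where the two blocks start at 1 and $k$. The function $z-z^2$ has slope at most one in modulus on $[0,1]$, so $\mathrm{Var}(\bar y-\bar y^2)\le\mathrm{Var}\,\bar y$. We apply the Cauchy–Schwarz inequality and Eq. (37), and let $\ell\to\infty$ after $m\to\infty$. This gives

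$$m\,|\mathrm{Cov}(w,y_k)|\le\lambda V+o(1)\qquad(k\text{ interior}).\tag{38}$$

For the other $O(m^{4/5})$ sites we use only $|\mathrm{Cov}(w,y_k)|\le2\langle|w|\rangle\le C/m$.

We now carry this boundary estimate into the branch. Let $f_s$ solve the lattice heat equation on $\{1,\dots,n-1\}$, with reflection and killing rate $\gamma/m$ at 1, and with $f_s(n)=0$. Take $f_0=1/\ell$ on a given block and zero elsewhere. For $Y(f)=\sum_kf(k)y_k$, summation by parts gives

$$\mathcal LY(f_s)=Y(\partial_sf_s)+f_s(1)\,w+f_s(n-1)\,y_n.$$

Stationarity of the variance means that $2\,\mathrm{Cov}(Y,\mathcal LY)+\langle\Theta_s\rangle=0$. Here $\Theta_s$ is the sum of the squared jumps of $Y(f_s)$, weighted by their rates. Since $f_s\to0$, integration over $s$ yields

$$\mathrm{Var}\,\bar y=\int_0^\infty\Big[2f_s(1)\,\mathrm{Cov}\big(w,Y(f_s)\big)+2f_s(n-1)\,\mathrm{Cov}\big(y_n,Y(f_s)\big)+\langle\Theta_s\rangle\Big]ds.\tag{39}$$

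The mass $S_s=\sum_kf_s(k)\le1$ obeys $-\partial_sS_s=\gamma f_s(1)/m+f_s(n-1)$. We bound four contributions to Eq. (39), uniformly in the block.

1. By Eq. (38), the interior sites in the first term contribute at most
$$\frac{\lambda V+o(1)}\gamma\int_0^\infty(-2S_s\,\partial_sS_s)\,ds=\frac{\lambda V}{\gamma}+o(1).$$

2. The other sites contribute at most $Cm^{-1/5}\int_0^\infty(\max f_s)^2ds=O(m^{-1/5}\ln m)$. Indeed, $\max f_s\le C(1+s)^{-1/2}$ for $s\le n^2$. At later times, absorption at $n$ gives $\max f_s\le Cn^{-1}e^{-s/(Cn^2)}$.

3. The second term is $o(1)$, by Eq. (27) and $\int_0^\infty f_s(n-1)\,ds\le1$.

4. The last term integrates to at most $C/\ell$, because
$$\langle\Theta_s\rangle\le\sum_k[f_s(k+1)-f_s(k)]^2+\frac Cmf_s(1)^2\le-C\,\partial_s\sum_kf_s(k)^2.$$

Together with Eq. (37), these bounds give $V\le\lambda V/\gamma+C/\ell$ for every $\ell$. Since $\lambda<\gamma$, we conclude that $V=0$.

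### G. Steady state currents

Suppose first that $\lambda$ is finite, and let $b$ be any limit point of $\langle y_1\rangle$. Along the corresponding subsequence, $\langle y_1y_2\rangle\to b^2$. Equation (36) with $F=1$ gives

$$mj_2\to\lambda b^2-\rho_1(1-2b),\tag{40}$$

whereas Eq. (27) gives $mj_2\to r(\rho_2-b)$. Equating these expressions determines $b$ uniquely and proves Eq. (19).

Suppose next that $mq\to\infty$ and $T_R\to0$. Use Eq. (35) with $F=1$ and $t=1/\epsilon$. Both $\langle v\rangle=-j_2=O(1/m)$ and $\langle X_t\rangle$ are $o(q)$, so $\langle y_1y_2\rangle\to0$. Equation (37) then forces $\langle y_1\rangle\to0$. Now Eq. (27) gives Eq. (20) with $T_0=0$.

Finally, suppose that $T_R\to T_0>0$. Equation (4) gives $I=O(1/m)$, so the entropy production (5) is $O(1/m)$. This supplies the bound (25), with $\sigma=O(1/m)$, for the exchanges together with either node, using the Gibbs measure at that node's temperature. The window argument of Sec. III C then applies at both nodes. It gives Eq. (20) and completes the derivation.

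### H. Physical mechanism

The two terms of Eq. (40) have a simple interpretation. Upper walls reach the cold node at rate $\rho_1/m$, and each flips the adjacent lower bond. This creates a lower wall with probability $1-b$ and destroys one with probability $b$. The cold node thus pumps walls into the lower branch at the net rate $\rho_1(1-2b)/m$. This is the quantitative form of the transfer cycle proposed in Ref. [6].

The competing process starts when the cold bath lifts a lower wall into the upper branch, at rate $qb$. That wall almost always returns. By Eq. (34), it meets its own vacancy with probability exactly $\tfrac12$, and nothing changes. Otherwise it meets another bond, which holds a wall with probability $b$, and two lower walls are then lost. The net loss rate is $qb^2$.

Heat flows backward when pumping exceeds this loss at $b=\rho_2$. A mean-field closure at the node would miss the return to the vacancy. It would give the loss rate $2qb^2$ and the incorrect threshold $\lambda_c/2$.

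## IV. Conclusion

We have derived exact conditions for heat current magnification in the classical two-branch spin ring. For Q2R and CCA dynamics at any size, unequal couplings are necessary, and the stronger branch always carries heat from hot to cold. For Q2R dynamics, two bulk spins in the weaker branch suffice at low temperature.

In long rings the effect occurs below the threshold (21), which decreases only as $1/\ln m$. Although each branch is diffusive, the magnification factor has a limit larger than one. The temperature difference can be much smaller or much larger than the couplings.

Our long-branch result is asymptotic and does not decide the sign of $j_2$ when $\lambda=\lambda_c$. We have proved the bound $M\le J_1/(J_1-J_2)$ at $T_R=0$, and it also holds in both limits solved here. Whether it holds for all finite rings at all temperatures remains open, as does the long-branch threshold for CCA dynamics.
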